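\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\tO}{\tilde O}
\newcommand{\Est}{\mathrm{Est}}

\title{Fast Constant-Factor Approximation of Gromov Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the Gromov hyperbolicity of a metric or a graph can be approximated in time close to the size of the input.

For an arbitrary $n$-point metric, we give a deterministic $4$-approximation in $O(n^2\log^2 n)$ time. Previously, a constant ratio took matrix multiplication time [Duan, LATIN 2014], and the best ratio in near-quadratic time was $2\log_2 n$ [Fournier, Ismail, Vigneron, IPL 2015]. For a fixed base point our ratio is $2$, and any smaller ratio is as hard as triangle detection.

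For unweighted graphs with $m$ edges, we give an $O(\sqrt k)$-approximation in $\tO(mn^{1/k})$ expected time, for every $k$. This is a constant ratio in $O(m^{1+\epsilon})$ time for every fixed $\epsilon>0$, and ratio $O(\sqrt{\log n})$ in near-linear time. To our knowledge, all earlier constant-factor algorithms take $\Omega(n^2)$ time, even on sparse graphs.

Both algorithms adapt the hierarchies of hitting sets and pivots used for $2$-approximate all-pairs shortest paths by Dory, Forster, Kirkpatrick, Nazari, Vassilevska Williams, and de Vos [SODA 2024].
\end{abstract}

\section{Introduction}

Gromov hyperbolicity \cite{Gro87} is a standard measure of how far a metric space is from a tree. For a metric $(X,d)$ and a base point $w$, the \emph{Gromov product} of $x$ and $y$ is
\[
(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr).
\]
In a tree, this is the depth at which the paths from $w$ to $x$ and to $y$ separate. The hyperbolicity at $w$ and the \emph{hyperbolicity} of $X$ are
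\[
\delta_w=\max_{x,y,z\in X}\Bigl(\min\{(x|z)_w,(z|y)_w\}-(x|y)_w\Bigr),
\qquad
\delta=\max_{w\in X}\delta_w .
\]
The hyperbolicity of a connected graph is that of its shortest-path metric. Many fast algorithms for distances, centers and diameters have an additive error governed by $\delta$ (see, e.g., \cite{CDE08}), so one would like to know $\delta$ for a given input.

The definition gives an $O(n^4)$-time algorithm. Fournier, Ismail, and Vigneron \cite{FIV15} improved this to $O(n^{(5+\omega)/2})$, where $\omega$ is the matrix multiplication exponent. This is still too slow for large inputs, which motivates approximation. An \emph{$\alpha$-approximation} is a value $\hat\delta$ with $\hat\delta\le\delta\le\alpha\hat\delta$.

\paragraph{Metrics.}
Suppose the input is a distance matrix. Computing $\delta_w$ for a single $w$ gives a $2$-approximation in $O(n^{(3+\omega)/2})$ time \cite{FIV15}. Duan \cite{Dua14} obtained ratio $2+\epsilon$ in $\tO(n^\omega/\epsilon)$ time. Even with the recently announced bound $\omega\le 9/4$ \cite{Ope26}, this exceeds the input size by a polynomial factor. In near-quadratic time, the best ratio we are aware of is $2\log_2 n$ \cite{FIV15}.

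\begin{question}\label{q1}
Can the hyperbolicity of a metric be approximated within a constant factor in $\tO(n^2)$ time?
\end{question}

\paragraph{Graphs.}
More is known for unweighted graphs. Given the distance matrix, Chalopin, Chepoi, Papasoglu, and Pecatte \cite{CCPP14} obtained a constant ratio in $O(n^2)$ time. Chalopin, Chepoi, Dragan, Ducoffe, Mohammed, and Vax\`es \cite{CCD21} reduced the ratio to $8$, with an additive error of $1$. These algorithms examine all pairs of vertices, so they take quadratic time however the distances are obtained. For a sparse graph given by adjacency lists, we know of no truly subquadratic algorithm with ratio $o(\log n)$.

\begin{question}\label{q2}
Can the hyperbolicity of a sparse graph be approximated within a constant factor in truly subquadratic time?
\end{question}

\subsection{Our Results}

We answer both questions affirmatively. Table~\ref{tab} compares our bounds with earlier ones.

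\paragraph{A $4$-approximation for metrics.}

\begin{theorem}\label{thm:metric}
There is a deterministic algorithm that, given an $n$-point metric and a base point $w$, computes in $O(n^2\log^2 n)$ time a value that is a $2$-approximation of $\delta_w$ and a $4$-approximation of $\delta$.
\end{theorem}

The algorithm uses no matrix multiplication. For graphs given by their distance matrix, it also improves the ratio of \cite{CCD21} from $8$ to $4$, at a polylogarithmic cost in time. Its ratio for $\delta_w$ is optimal among near-quadratic algorithms, unless triangles can be detected in near-quadratic time.

\begin{theorem}\label{thm:lower}
If for some $\epsilon>0$ a $(2-\epsilon)$-approximation of $\delta_w$ can be computed in time $T(n)$, then triangle detection in $n$-vertex graphs takes time $T(3n+1)+O(n^2)$.
\end{theorem}

\paragraph{A trade-off for graphs.}

\begin{theorem}\label{thm:graph}
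There is a randomized algorithm that, given a connected unweighted graph and an integer $1\le k\le\log_2 n$, computes a $2880\lceil\sqrt k\rceil$-approximation of its hyperbolicity in $\tO(mn^{1/k})$ expected time. The output is always correct.
\end{theorem}

For every fixed $\epsilon>0$ this gives ratio $O(1/\sqrt\epsilon)$ in $O(m^{1+\epsilon})$ time. For $k=\lfloor\log_2 n\rfloor$ it gives ratio $O(\sqrt{\log n})$ in $\tO(m)$ time. The ratio grows like $\sqrt k$, whereas Thorup--Zwick oracles with the same preprocessing time have stretch $2k-1$. We have not optimized the constant.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{Metrics}\\ \hline
Reference & Time & Ratio\\ \hline
\cite{FIV15} & $n^{(3+\omega)/2}$ & $2$\\
\cite{Dua14} & $n^{\omega}/\epsilon$ & $2+\epsilon$\\
\cite{FIV15} & $n^2$ & $2\log_2 n$\\
\textbf{This work} & $n^2$ & $4$\\ \hline
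\end{tabular}
\quad
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{Unweighted graphs}\\ \hline
Reference & Time & Ratio\\ \hline
\cite{CCPP14} & $n^2+{}$distances & $O(1)$\\
\cite{CCD21} & $n^2+{}$distances & $8$ (plus $1$)\\
\textbf{This work} & $mn^{1/k}$ & $O(\sqrt k)$\\
\textbf{This work} & $m$ & $O(\sqrt{\log n})$\\ \hline
\end{tabular}
\caption{Approximation algorithms for hyperbolicity, omitting polylogarithmic factors in the time.}
\label{tab}
\end{table}

\subsection{Technical Overview}

We build on the algorithms of Dory et al.\ \cite{DFK24} for $2$-approximate all-pairs shortest paths (APSP). Following \cite{DHZ00}, they group paths by degree. For degree about $2^i$, they search from a hitting set of size $\tO(n/2^i)$ in a subgraph with $O(n2^i)$ edges, so each level costs $\tO(n^2)$. For weighted graphs they use a related dichotomy: either the bunches of the endpoints account for the path, or a pivot is close to an endpoint. Passing through a pivot lengthens a path by a constant factor.

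This loss suits our problem. If consecutive points of an $N$-step chain have Gromov product at least $\tau$, then its endpoints have product at least $\tau-\delta_w\lceil\log_2 N\rceil$. So multiplying the number of steps by a constant costs only $O(\delta_w)$.

\paragraph{Metrics.}
The value $\delta_w$ is the largest drop in product along a two-step chain $x,z,y$, so it is determined by a $(\max,\min)$ matrix product \cite{FIV15}. We run the level-by-level scheme over $(\max,\min)$. It recovers the best two-step chain in the form of a four-step chain through a pivot of $x$. Four steps drop by at most $2\delta_w$, which gives ratio $2$. The relevant degrees depend on the unknown threshold $\tau$. We avoid guessing it by ranking neighbors, as Cohen and Zwick \cite{CZ01} do for edge weights.

\paragraph{Graphs: a local condition.}
As in \cite{CCD21}, we compare ancestors in a BFS tree. We show that $\delta_w=O(H)$ as soon as vertices at distance at most $H$ have ancestors, $O(H)$ levels higher, at distance at most $H/2$. There may be $n^2$ such pairs. We therefore check only the pairs stored by a Thorup--Zwick oracle on each \emph{slab}, a subgraph induced by a range of depths. The paths of this oracle are $O(k)$ times too long, but they stay in the slab, so they cost only $O(\delta_w\log k)$ in height.

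\paragraph{Graphs: certifying short distances.}
Each check needs a certified upper bound on the distance between two ancestors. If their true distance is $O(\delta_w)$, an ordinary oracle certifies $O(k\delta_w)$. The reason is that its query may fail $k$ times, and every failure moves the pivot $O(\delta_w)$ farther away.

We improve on this by building oracles on thin slabs, all from the \emph{same} samples, which are projected along the BFS tree. After $\sqrt k$ failures we climb to the next slab. Climbing shrinks the distance to the pivot by a factor of $3$, and the projected pivot keeps its rank. Thus the pivot stays within distance $O(\sqrt k\,\delta_w)$, and the ranks run out after $\sqrt k$ slabs.

\subsection{Additional Related Work}

Borassi, Crescenzi, and Habib \cite{BCH16} give a conditional quadratic lower bound for computing the hyperbolicity of sparse graphs exactly. Fluschnik et al.\ \cite{FKM19} give parameterized linear-time algorithms. Gupta and Shandilya \cite{GS26} continue the work on $2$-approximate APSP, and Kirkpatrick, Roditty, Qi, and Vassilevska Williams \cite{KRQV26} apply distance oracle techniques to the diameter.

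Three further ideas have precedents. Choosing a level from the endpoints of a path, as in Section~\ref{sec:metric}, is familiar from near-quadratic approximate APSP \cite{BK07,BK10}. Lemma~\ref{lem:global} is a local-to-global statement in the spirit of \cite{Gro87,CCPP14} and of Kaimanovich's augmented trees \cite{Kai03}. Charging the growth of balls across scales, as Lemma~\ref{lem:est} implicitly does, resembles the analysis of Mendel and Naor \cite{MN07}.

\subsection{Discussion}

Theorem~\ref{thm:graph} gives a constant ratio for every exponent above $1$, but not a single constant in $\tO(m)$ time. We do not know whether that is possible, and the theorem does not cover weighted graphs. For metrics, Theorem~\ref{thm:lower} concerns $\delta_w$ only. It leaves open whether $\delta$ has a ratio below $4$ in near-quadratic time.

\section{Preliminaries}

The notation $\tO$ hides factors polylogarithmic in $n$. Throughout, $w$ is a fixed base point. We write $(x|y)$ for $(x|y)_w$ and $|x|$ for $d(w,x)$. The definition and the triangle inequality give
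\begin{equation}\label{eq:basic}
0\le (x|y)\le\min\{|x|,|y|\},
\qquad
(x|y)\ge\min\{|x|,|y|\}-d(x,y)/2 .
\end{equation}

\begin{lemma}[\cite{Gro87}, see also \cite{FIV15}]\label{lem:base}
For every base point $w$, we have $\delta_w\le\delta\le2\delta_w$.
\end{lemma}

\begin{lemma}[\cite{Gro87}]\label{lem:chain}
If $N\ge1$ and $(v_{i-1}|v_i)\ge\tau$ for $1\le i\le N$, then $(v_0|v_N)\ge\tau-\delta_w\lceil\log_2N\rceil$.
\end{lemma}
\begin{proof}
The case $N=1$ is trivial. Otherwise, apply induction to the two halves of the chain, which meet at $v_{\lceil N/2\rceil}$, and then apply the definition of $\delta_w$ once.
\end{proof}

We use two standard tools.

\begin{lemma}[Greedy hitting set \cite{ACIM99}, see also \cite{KRQV26}]\label{lem:hit}
Given $n$ subsets of an $n$-element set, each of size $t$, one can deterministically find in $O(nt)$ time a set of size $O((n/t)\log n)$ that meets all of them.
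\end{lemma}

\begin{lemma}[\cite{TZ05}]\label{lem:tz}
Given a connected undirected graph and an integer $k\ge1$, one can compute in $\tO(kmn^{1/k})$ expected time a set $L(x)$ for every vertex $x$, together with the distances from $x$ to the members of $L(x)$. The sets have expected total size $O(kn^{1+1/k})$. Any two vertices $x,y$ have a common $a\in L(x)\cap L(y)$ with $d(x,a)+d(a,y)\le(2k-1)d(x,y)$.
\end{lemma}

\section{A $4$-Approximation for Metrics}\label{sec:metric}

The \emph{value} of a sequence of points is the smallest Gromov product of two consecutive points. Points may repeat.

\paragraph{Algorithm.}
For each $x$, sort all points $y$ by decreasing $(x|y)$, breaking ties arbitrarily. Let $N_i(x)$ be the first $\min\{2^i,n\}$ points of this list. For $i=0,\dots,\lfloor\log_2n\rfloor$, do the following.
\begin{enumerate}
\item Use Lemma~\ref{lem:hit} to find a set $S_i$ meeting every $N_i(x)$. Choose a pivot $p_i(x)\in S_i\cap N_i(x)$ for each $x$.
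\item Form the undirected graph $F_i$ with an edge $\{x,y\}$, possibly a loop, whenever $y\in N_{i+1}(x)$.
\item For all $a\in S_i$ and $y\in X$, compute the largest value $b_i(a,y)$ of a three-edge walk from $a$ to $y$ in $F_i$. Set $b_i(a,y)=-\infty$ if there is no such walk.
\item Compute
\[
\theta_i=\max_{x,y}\Bigl(\min\{(x|p_i(x)),\,b_i(p_i(x),y)\}-(x|y)\Bigr).
\]
\end{enumerate}
Let $\theta=\max_i\theta_i$ and output $\theta/2$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
\emph{Correctness.}
We show that $\delta_w\le\theta\le2\delta_w$. Together with Lemma~\ref{lem:base}, this gives $\theta/2\le\delta_w\le\theta$ and $\theta/2\le\delta\le2\theta$, as required.

Every finite minimum in Step~4 is the value of a four-step sequence from $x$ to $y$. By Lemma~\ref{lem:chain}, it exceeds $(x|y)$ by at most $2\delta_w$. Hence $\theta\le2\delta_w$.

For the other bound, let $x,y,z$ attain $\delta_w$, and put $\tau=\min\{(x|z),(z|y)\}$. Let $\Gamma(v)=\{u:(v|u)\ge\tau\}$, which is a prefix of the sorted list of $v$. Both $\Gamma(x)$ and $\Gamma(y)$ contain $z$. By symmetry assume $|\Gamma(x)|\ge|\Gamma(y)|$, and choose $i$ with $2^i\le|\Gamma(x)|<2^{i+1}$. Then
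\[
N_i(x)\subseteq\Gamma(x)\subseteq N_{i+1}(x),
\qquad
\Gamma(y)\subseteq N_{i+1}(y).
\]
Let $a=p_i(x)$. We have $a,z\in\Gamma(x)$ and $z\in\Gamma(y)$. So $a,x,z,y$ is a walk in $F_i$ of value at least $\tau$, and also $(x|a)\ge\tau$. Therefore $\theta_i\ge\tau-(x|y)=\delta_w$.

\emph{Running time.}
Sorting takes $O(n^2\log n)$ time. The graph $F_i$ has at most $n2^{i+1}$ edges. For one source $a$, Step~3 consists of three rounds of $(\max,\min)$ relaxations over these edges. There are $O((n/2^i)\log n)$ sources, so Step~3 takes $O(n^2\log n)$ time. The other steps take $O(n^2)$ time, and there are $O(\log n)$ levels.
\end{proof}

\subsection{Optimality for a Fixed Base Point}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given a graph, take three copies $A,B,C$ of its vertex set and one more point $w$. For distinct $x,y\ne w$, define a symmetric value $M(x,y)$ as follows. It is $2$ if $x,y$ are copies of adjacent vertices and form an $A$--$B$ or a $B$--$C$ pair. It is $0$ if they are copies of adjacent vertices and form an $A$--$C$ pair. Otherwise it is $1$.

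Put $d(w,x)=4$ and $d(x,y)=8-2M(x,y)$. All nonzero distances lie in $[4,8]$, so $d$ is a metric. Moreover $(x|y)=M(x,y)$.

By \eqref{eq:basic}, a triple that contains $w$ or repeats a point contributes at most $0$ to $\delta_w$. Any other triple contributes at most $1$, unless $M(x,z)=M(z,y)=2$ and $M(x,y)=0$. In that case it contributes $2$, and such a triple exists exactly when the graph has a triangle. So $\delta_w=2$ if there is a triangle and $\delta_w\le1$ otherwise. A $(2-\epsilon)$-approximation distinguishes these cases.
\end{proof}

\section{An $O(\sqrt k)$-Approximation for Graphs}

Let $s=\lceil\sqrt k\rceil$ and replace $k$ by $s^2$. This does not increase $n^{1/k}$, and $k=O(\log n)$ still holds. The main step is the following test.

\begin{theorem}\label{thm:test}
For every integer $r\ge1$ there is a test that runs in $\tO(mn^{1/k})$ expected time and satisfies the following for every outcome of its random choices. If $\delta_w\le r$, it accepts. If it accepts, then $\delta_w\le720sr$.
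\end{theorem}

We fix $r$ until Section~\ref{sec:finish}.

\subsection{Ancestors and Slabs}

Fix a BFS tree rooted at $w$, so that $|v|$ is the depth of $v$. For an integer $\ell\le|v|$, let $v[\ell]$ be the ancestor of $v$ at depth $\max\{\ell,0\}$. With jump pointers, it can be found in $O(\log n)$ time after $O(n\log n)$ preprocessing.

\begin{lemma}\label{lem:anc}
If $\delta_w\le r$ and $\ell\le(x|y)$ is an integer, then $d(x[\ell],y[\ell])\le4r$.
\end{lemma}
\begin{proof}
For $\ell\le0$, both ancestors are $w$. Otherwise, consecutive products in the chain $x[\ell],x,y,y[\ell]$ are at least $\ell$. Lemma~\ref{lem:chain} gives $(x[\ell]\,|\,y[\ell])\ge\ell-2r$. Both ancestors have depth $\ell$, so their distance is at most $4r$.
\end{proof}

For a positive multiple $\ell$ of $8r$, the \emph{thin slab} $G_\ell$ is the subgraph induced by the vertices with depth in $[\ell-2r,\ell+2r]$. Thin slabs are pairwise disjoint. Let $d_\ell$ denote distance in $G_\ell$, which may be infinite. On a path of length at most $4r$, every vertex is within $2r$ of an endpoint. Hence
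\begin{equation}\label{eq:thin}
|x|=|y|=\ell\ \text{ and }\ d(x,y)\le4r
\quad\Longrightarrow\quad d_\ell(x,y)\le4r .
\end{equation}

\begin{lemma}[Contraction]\label{lem:contract}
Suppose $\delta_w\le r$. Let $\ell\ge16r$ be a multiple of $8r$, and let $\ell'=\ell-8r$. If $|x|=|y|=\ell$ and $d_\ell(x,y)\le12sr$, then $d_{\ell'}(x[\ell'],y[\ell'])\le4sr$.
\end{lemma}
\begin{proof}
Cut a shortest $x$--$y$ path in $G_\ell$ into at most $s$ pieces, each of length at most $12r$. The ends $u,v$ of a piece have depth at least $\ell-2r$. So \eqref{eq:basic} gives $(u|v)\ge\ell-2r-6r=\ell'$. By Lemma~\ref{lem:anc} and \eqref{eq:thin}, we have $d_{\ell'}(u[\ell'],v[\ell'])\le4r$. Summing over the pieces proves the claim.
\end{proof}

\subsection{Certifying Short Distances}

\begin{lemma}\label{lem:est}
In $\tO(mn^{1/k})$ expected time one can build the following data structure. Given $x,y$ and a multiple $\ell\le\min\{|x|,|y|\}$ of $8r$, it returns in $\tO(1)$ time a value $\Est(x,y,\ell)$ such that:
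\begin{enumerate}
\item[(a)] $\Est(x,y,\ell)\ge d(x[\ell],y[\ell])$;
\item[(b)] if $\delta_w\le r$ and $(x|y)\ge\ell$, then $\Est(x,y,\ell)\le40sr$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Algorithm.}
Let $A_0=V$. For $1\le i<k$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $n^{-1/k}$. Let $A_k=\emptyset$. Project these samples to each thin slab by setting
\[
A_i^\ell=\{a[\ell]: a\in A_i,\ |a|\ge\ell\}.
\]
For a vertex $v$ of $G_\ell$, let $\rho_i^\ell(v)=d_\ell(v,A_i^\ell)$. When this is finite, let the pivot $p_i^\ell(v)$ be a vertex of $A_i^\ell$ attaining it. The bunch of $v$ is
\[
B^\ell(v)=\bigcup_{i<k}\{a\in A_i^\ell:\ d_\ell(v,a)<\rho_{i+1}^\ell(v)\}.
\]
We store all pivots and bunches, with their distances.

For $u,v$ of depth $\ell$, let $e_\ell(u,v)$ be the minimum of $\rho_i^\ell(u)+d_\ell(p_i^\ell(u),v)$ over all $i<k$ with $p_i^\ell(u)\in B^\ell(v)$. If there is no such $i$, let it be $\infty$. For $\ell\le0$, put $e_\ell(w,w)=0$. Writing $\ell_j=\ell-8rj$, the query returns
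\[
\Est(x,y,\ell)=\min_{0\le j<s}\Bigl(16rj+e_{\ell_j}(x[\ell_j],y[\ell_j])\Bigr).
\]

\emph{Correctness.}
Each finite term bounds the length of a walk that climbs from $x[\ell]$ to $x[\ell_j]$, crosses to $y[\ell_j]$, and descends to $y[\ell]$. This proves (a).

For (b), it suffices to find $j<s$ with $e_{\ell_j}(x[\ell_j],y[\ell_j])\le24sr$. Suppose there is none. Then $\ell_0,\dots,\ell_{s-1}$ are all positive. We prove by induction on $j$ that
\begin{equation}\label{eq:inv}
\rho^{\ell_j}_{js}(x[\ell_j])\le4sr\qquad(0\le j<s).
\end{equation}
This holds for $j=0$, because $x[\ell]\in A_0^\ell$.

Assume \eqref{eq:inv} for $j$. Put $u=x[\ell_j]$ and $v=y[\ell_j]$, and omit the superscript $\ell_j$. Lemma~\ref{lem:anc} and \eqref{eq:thin} give $d_{\ell_j}(u,v)\le4r$. Consider any $i<k$ with $\rho_i(u)\le12sr-8r$. We have $d_{\ell_j}(v,p_i(u))\le\rho_i(u)+4r$. If $p_i(u)$ were in $B(v)$, we would get $e_{\ell_j}(u,v)\le2\rho_i(u)+4r\le24sr$, contrary to our assumption. So $p_i(u)\notin B(v)$, and therefore
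\[
\rho_{i+1}(v)\le\rho_i(u)+4r,
\qquad
\rho_{i+1}(u)\le\rho_i(u)+8r .
\]
Apply this successively for $i=js,\dots,(j+1)s-1$. Before each application, $\rho_i(u)\le4sr+8r(s-1)=12sr-8r$, as required. We obtain
\begin{equation}\label{eq:gain}
\rho_{(j+1)s}(u)\le12sr .
\end{equation}
If $j<s-1$, let $a=p_{(j+1)s}(u)$. Its ancestor $a[\ell_{j+1}]$ belongs to $A^{\ell_{j+1}}_{(j+1)s}$, because all slabs use projections of the same samples. Lemma~\ref{lem:contract}, applied to $u$ and $a$, now gives \eqref{eq:inv} for $j+1$.

For $j=s-1$, inequality \eqref{eq:gain} says that $\rho_k(u)$ is finite. This contradicts $A_k=\emptyset$ and proves (b).

\emph{Running time.}
Fix a vertex $v$ of $G_\ell$ and an index $i<k-1$, and condition on $A_i$. Distinct vertices of $A_i^\ell$ have disjoint subtrees. So they belong to $A_{i+1}^\ell$ independently, each with probability at least $n^{-1/k}$. List them by distance from $v$. Only those before the first member of $A_{i+1}^\ell$ can contribute to the $i$th part of $B^\ell(v)$, and their expected number is at most $n^{1/k}$. The last part has expected size at most $\mathbb E|A_{k-1}|=n^{1/k}$.

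For each $i$, one bottom-up pass over the tree finds all sets $A_i^\ell$. One multi-source BFS per slab then finds all $\rho_i^\ell$ and $p_i^\ell$.

The bunches are computed as in \cite{TZ05}. From each $a\in A_i^\ell$, run a BFS in $G_\ell$ that enters a vertex $v$ only at distance less than $\rho^\ell_{i+1}(v)$. By the triangle inequality, if $v$ qualifies then so does every vertex on a shortest $a$--$v$ path. Hence the search is exact. The edges of $v$ are scanned once for each member of each part of its bunch. Since the slabs are disjoint, the expected total time is $\tO(kmn^{1/k})$. A query makes $O(sk)$ dictionary lookups and $O(s)$ ancestor queries.
\end{proof}

\subsection{Structure of the Test}

Let $H=160sr$, which is a multiple of $8r$. For a positive multiple $\ell$ of $H$, the \emph{thick slab} $Z_\ell$ is the subgraph induced by the vertices with depth in $[\ell-H/2,\ell+2H]$. Each vertex lies in at most three thick slabs.

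\paragraph{Algorithm.}
\begin{enumerate}
\item Build the data structure of Lemma~\ref{lem:est}.
\item Apply Lemma~\ref{lem:tz} to every connected component of every thick slab. Denote the resulting sets in $Z_\ell$ by $L_\ell(x)$.
\item Accept if and only if $\Est(x,a,\ell-H)\le H/4$ for every $\ell$, every $x$ in $Z_\ell$, and every $a\in L_\ell(x)$ with $d_{Z_\ell}(x,a)\le2kH$.
\end{enumerate}

\paragraph{Running time.}
The thick slabs have $O(m)$ edges in total, and Step~3 makes $O(kn^{1+1/k})$ queries in expectation. So the test takes $\tO(mn^{1/k})$ expected time.

\begin{lemma}\label{lem:accept}
If $\delta_w\le r$, the test accepts.
\end{lemma}
\begin{proof}
Consider a pair $x,a$ checked in $Z_\ell$. Cut a shortest path between them in $Z_\ell$ into at most $4k$ pieces, each of length at most $H/2$. By \eqref{eq:basic}, the ends of each piece have product at least $\ell-H/2-H/4$. Since $\lceil\log_2(4s^2)\rceil\le40s$, Lemma~\ref{lem:chain} gives
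\[
(x|a)\ge\ell-3H/4-40sr=\ell-H .
\]
Lemma~\ref{lem:est}(b) now gives $\Est(x,a,\ell-H)\le40sr=H/4$.
\end{proof}

\begin{lemma}\label{lem:local}
If the test accepts, then for every thick slab $Z_\ell$ and all its vertices $x,y$,
\begin{equation}\label{eq:local}
d_{Z_\ell}(x,y)\le H\quad\Longrightarrow\quad d(x[\ell-H],y[\ell-H])\le H/2 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tz}, some $a\in L_\ell(x)\cap L_\ell(y)$ is within distance $2kH$ of both $x$ and $y$ in $Z_\ell$. Both pairs $x,a$ and $y,a$ passed Step~3. By Lemma~\ref{lem:est}(a), both $x[\ell-H]$ and $y[\ell-H]$ are within $H/4$ of $a[\ell-H]$.
\end{proof}

\subsection{From the Local Condition to Hyperbolicity}

\begin{lemma}\label{lem:global}
If \eqref{eq:local} holds in every thick slab, then $\delta_w\le9H/2$.
\end{lemma}
\begin{proof}
In this proof, a \emph{level} is an integer multiple of $H$, possibly negative. For a level $\ell$, write $x\sim_\ell y$ if $|x|,|y|\ge\ell$ and $d(x[\ell],y[\ell])\le H/2$. This relation is symmetric, and it holds for all pairs when $\ell\le0$. We establish three properties.

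\medskip\noindent
\textbf{(T)} \emph{If $x\sim_\ell z$ and $z\sim_\ell y$, then $x\sim_{\ell-H}y$.}

We may assume $\ell>0$. The vertices $x[\ell]$ and $y[\ell]$ are at distance at most $H$. A shortest path between them has all its depths in $[\ell-H/2,\ell+H/2]$, so it lies in $Z_\ell$. Now \eqref{eq:local} applies.

Taking $z=y$ shows that $x\sim_\ell y$ implies $x\sim_{\ell'}y$ for every level $\ell'\le\ell$. We use this monotonicity below.

\medskip\noindent
\textbf{(P)} \emph{If an $x$--$y$ path of length at most $H$ has all its depths at least $\ell$, then $x\sim_{\ell-H}y$.}

We may assume $\ell>0$. Let $\ell'\ge\ell$ be the largest level not exceeding the minimum depth on the path. All depths on the path lie in $[\ell',\ell'+2H]$, so the path lies in $Z_{\ell'}$. By \eqref{eq:local} we have $x\sim_{\ell'-H}y$, and monotonicity finishes the argument.

\medskip\noindent
\textbf{(G)} \emph{If $(x|y)\ge\ell$, then $x\sim_{\ell-3H}y$.}

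Let $x=v_0,\dots,v_D=y$ be a shortest path, and put $c=|x|-(x|y)\in[0,D]$. The triangle inequality gives
\[
|v_i|\ge\max\{|x|-i,\ |y|-D+i\}=(x|y)+|i-c| .
\]
Let $z=v_{\lfloor c\rfloor}$. Either $c$ is an integer, or both $c$ and $(x|y)$ are half-integers and $(x|y)\ge\ell+1/2$. In both cases,
\[
|v_i|\ge\ell+d(z,v_i)\qquad\text{for all }i .
\]

Let $J=\lfloor d(z,x)/H\rfloor$. For $0\le j\le J$, let $z_j$ be the path vertex at distance $jH$ from $z$ towards $x$, and let $z_{J+1}=x$. The piece from $z_j$ to $z_{j+1}$ has length at most $H$, and all its depths are at least $\ell+jH$. By (P),
\[
z_j\sim_{\ell+(j-1)H}z_{j+1}\qquad(0\le j\le J).
\]
We claim that $z_j\sim_{\ell+(j-2)H}x$ for $j=J,\dots,0$. For $j=J$, this follows from the display and monotonicity. For $j<J$, induction gives $z_{j+1}\sim_{\ell+(j-1)H}x$, and we combine this with the display using (T).

Thus $z\sim_{\ell-2H}x$. The same argument on the other side of $z$ gives $z\sim_{\ell-2H}y$. One more application of (T) proves (G).

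\medskip
Finally, take any vertices $x,y,z$ and put $\tau=\min\{(x|z),(z|y)\}$. Let $\ell$ be the largest level with $\ell\le\tau$, and let $\ell'=\ell-3H$, so that $\ell'>\tau-4H$. By (G), we have $x\sim_{\ell'}z$ and $z\sim_{\ell'}y$. Hence $d(x[\ell'],y[\ell'])\le H$. If $\ell'\ge0$, then
\[
d(x,y)\le(|x|-\ell')+H+(|y|-\ell'),
\]
which means that $(x|y)\ge\ell'-H/2$. If $\ell'<0$, the same bound holds because $(x|y)\ge0$. In both cases $\tau-(x|y)\le9H/2$.
\end{proof}

Since $9H/2=720sr$, Lemmas~\ref{lem:accept}, \ref{lem:local} and \ref{lem:global} prove Theorem~\ref{thm:test}.

\subsection{The Approximation Algorithm}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
A connected graph has $\delta=0$ if and only if each of its biconnected components is a clique \cite{How79}. We check this in $O(m)$ time and output $0$ if it holds. Otherwise $\delta\ge1/2$, since all Gromov products are multiples of $1/2$.

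Run the test of Theorem~\ref{thm:test} for $r=1,2,4,\dots$, and output $r/2$ for the first accepted $r$. Since $\delta_w\le n$, there are $O(\log n)$ rounds. The expected time is therefore $\tO(mn^{1/k})$.

If $r=1$, then $r/2\le\delta$ as noted above. If $r\ge2$, the test rejected $r/2$, so $r/2<\delta_w\le\delta$. In the other direction, acceptance and Lemma~\ref{lem:base} give
\[
\delta\le2\delta_w\le1440sr=2880s\cdot(r/2).\qedhere
\]
\end{proof}

\begin{thebibliography}{CCPP14}
\small
\bibitem[ACIM99]{ACIM99} D. Aingworth, C. Chekuri, P. Indyk, R. Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 1999.
\bibitem[BCH16]{BCH16} M. Borassi, P. Crescenzi, M. Habib. Into the square: on the complexity of some quadratic-time solvable problems. \emph{Electron. Notes Theor. Comput. Sci.}, 2016.
\bibitem[BK07]{BK07} P. Berman, S. P. Kasiviswanathan. Faster approximation of distances in graphs. \emph{WADS}, 2007.
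\bibitem[BK10]{BK10} S. Baswana, T. Kavitha. Faster algorithms for all-pairs approximate shortest paths in undirected graphs. \emph{SIAM J. Comput.}, 2010.
\bibitem[CCD+21]{CCD21} J. Chalopin, V. Chepoi, F. F. Dragan, G. Ducoffe, A. Mohammed, Y. Vax\`es. Fast approximation and exact computation of negative curvature parameters of graphs. \emph{Discrete Comput. Geom.}, 2021.
\bibitem[CCPP14]{CCPP14} J. Chalopin, V. Chepoi, P. Papasoglu, T. Pecatte. Cop and robber game and hyperbolicity. \emph{SIAM J. Discrete Math.}, 2014.
\bibitem[CDE+08]{CDE08} V. Chepoi, F. F. Dragan, B. Estellon, M. Habib, Y. Vax\`es. Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs. \emph{SoCG}, 2008.
\bibitem[CZ01]{CZ01} E. Cohen, U. Zwick. All-pairs small-stretch paths. \emph{J. Algorithms}, 2001.
\bibitem[DFK+24]{DFK24} M. Dory, S. Forster, Y. Kirkpatrick, Y. Nazari, V. Vassilevska Williams, T. de Vos. Fast 2-approximate all-pairs shortest paths. \emph{SODA}, 2024. arXiv:2307.09258.
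\bibitem[DHZ00]{DHZ00} D. Dor, S. Halperin, U. Zwick. All-pairs almost shortest paths. \emph{SIAM J. Comput.}, 2000.
\bibitem[Dua14]{Dua14} R. Duan. Approximation algorithms for the Gromov hyperbolicity of discrete metric spaces. \emph{LATIN}, 2014.
\bibitem[FIV15]{FIV15} H. Fournier, A. Ismail, A. Vigneron. Computing the Gromov hyperbolicity of a discrete metric space. \emph{Inf. Process. Lett.}, 2015.
\bibitem[FKM+19]{FKM19} T. Fluschnik, C. Komusiewicz, G. B. Mertzios, A. Nichterlein, R. Niedermeier, N. Talmon. When can graph hyperbolicity be computed in linear time? \emph{Algorithmica}, 2019.
\bibitem[Gro87]{Gro87} M. Gromov. Hyperbolic groups. In \emph{Essays in Group Theory}, Springer, 1987.
\bibitem[GS26]{GS26} M. Gupta, M. Shandilya. \~Optimal algorithm for 2-approximate all pair shortest paths -- almost. arXiv:2607.18714, 2026.
\bibitem[How79]{How79} E. Howorka. On metric properties of certain clique graphs. \emph{J. Combin. Theory Ser. B}, 1979.
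\bibitem[Kai03]{Kai03} V. A. Kaimanovich. Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization. In \emph{Fractals in Graz 2001}, Birkh\"auser, 2003.
\bibitem[KRQV26]{KRQV26} Y. Kirkpatrick, L. Roditty, R. Qi, V. Vassilevska Williams. New diameter approximations via distance oracle techniques. arXiv:2604.27142, 2026.
\bibitem[MN07]{MN07} M. Mendel, A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 2007.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
\bibitem[TZ05]{TZ05} M. Thorup, U. Zwick. Approximate distance oracles. \emph{J. ACM}, 2005.
\end{thebibliography}

\end{document}
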